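\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[A Short Proof of the Convergence of the EnKF]{A Short Proof of the Convergence \\ of the Ensemble Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Mandel, Cobb, and Beezley on the large ensemble limit of the
ensemble Kalman filter is derived from one algebraic identity. Stack the random
inputs of each member into a vector. The ensemble is then the matrix of these
independent vectors multiplied by a fixed continuous function of their sample
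covariance, and the same function evaluated at their exact covariance produces a
sample from the filtering distribution. The classical strong law of large numbers
gives almost sure convergence, and polynomial growth of the function gives
convergence in every $L^p$.
\end{abstract}
\maketitle

\bigskip

\section{Introduction}

In data assimilation, a forecast computed by a model is corrected whenever
measurements arrive. For a linear model and normal distributions, the Kalman
filter (KF) performs the correction exactly, but it needs the covariance matrix of
the state, which is too large to store in many applications. The ensemble Kalman
filter (EnKF) runs $N$ copies of the model instead and estimates the covariance
from them \cite{Evensen}. In the version of Burgers, van Leeuwen, and Evensen
\cite{Burgers}, each copy receives its own random perturbation of the data.

Since all copies are corrected with the same estimated covariance, they become
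dependent in the first step. Mandel, Cobb, and Beezley \cite{MCB} proved that each
member nevertheless converges in all $L^p$, $1\le p<\infty$, to the corresponding
member of an independent sample from the filtering distribution. They develop a
weak law of large numbers for exchangeable ensembles, bound the moments of the
members and of the gain by one induction over time, and prove convergence by
another. Le Gland, Monbet, and Tran \cite{LeGland} independently obtained
convergence with the rate $N^{-1/2}$, also for nonlinear models. A simplified
presentation in the linear case is in \cite[Sec.~10.5]{MandelNotes}, and a more
concise proof of the rate is in \cite[Lemma~D.1]{Calvello}. Recent work gives
Wasserstein bounds for a wider class of filters \cite{Jorgensen} and bounds
uniform in time \cite{DelMoral}. These analyses carry probabilistic estimates for
the dependent ensemble from each time step to the next.

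This paper proves the theorem of \cite{MCB} without any such step. Let the $i$-th
column of $\bZ_N$ contain a constant $1$, the initial value of member $i$, and all
its perturbed data up to time $k$. The columns are i.i.d. Denote their sample
covariance by $S_N$ and their exact covariance by $S$. We show that the EnKF
ensemble and the limiting sample at time $k$ are
\[
\bX_N^{(k)}=F(S_N)\,\bZ_N\qquad\text{and}\qquad \bU_N^{(k)}=F(S)\,\bZ_N,
\]
with one continuous function $F$ of polynomial growth, which does not depend on
$N$. Thus the theorem reduces to $S_N\to S$, a statement about independent vectors.
The proof needs no law of large numbers for dependent variables, no a priori
moment bounds on the ensemble, and no perturbation estimate for the gain.
Exchangeability is read off from the formula and plays no part in the convergence
argument.

The hypotheses are those of \cite{MCB}. Almost sure convergence comes with the
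proof, and a few more lines recover the rate of \cite{LeGland} in this setting. The
formula depends on the linearity of the model, and we make no claim of uniformity
in time or in the dimension.

The closest earlier argument is due to Kwiatkowski and Mandel \cite{KM}. They
observed that in square root filters, which do not perturb the data, the ensemble
mean and covariance are continuous functions of the initial sample mean and
covariance. With perturbed data this fails, because sample covariances between the
members and the perturbations enter the recursion. Stacking the inputs restores
the property and also describes the individual members. Viewing a particle system
and its limit as one map, evaluated at the empirical and at the exact law of the
inputs, is an idea of Tanaka \cite{Tanaka}; see \cite{Coghi}. The strong law was
applied to a single analysis step in \cite{Ernst}. The comparison ensemble
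$\bU_N^{(k)}$ and the use of uniform integrability are taken from \cite{MCB}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a
matrix, and $\|W\|_p=(E\|W\|^p)^{1/p}$. Throughout, $p\in[1,\infty)$ and limits are
taken as $N\to\infty$. An ensemble is a random matrix $\bZ_N=[Z_1,\ldots,Z_N]$,
whose columns are its members. It is \emph{exchangeable} if $\bZ_N\Pi$ has the same
distribution as $\bZ_N$ for every permutation matrix $\Pi$. Semicolons denote
vertical stacking. The sample mean and the sample covariance are
\[
\overline{\bZ}_N=\frac1N\sum_{i=1}^N Z_i,\qquad
C(\bZ_N)=\frac1N\sum_{i=1}^N Z_iZ_i^\T-\overline{\bZ}_N\overline{\bZ}_N^\T .
\]
For a matrix $B$ of compatible size,
\begin{equation}\label{eq:cov}
C(B\bZ_N)=B\,C(\bZ_N)\,B^\T,\qquad \Cov(BZ_1)=B\Cov(Z_1)B^\T .
\end{equation}
The second identity is for deterministic $B$. The first holds for each realization,
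so there \emph{$B$ may depend on $\bZ_N$}.

Call a matrix-valued function $f$ on the symmetric positive semidefinite
$r\times r$ matrices \emph{tame} if it is continuous and
$\|f(\Sigma)\|\le c(1+\|\Sigma\|)^q$ for some constants $c$ and $q\ge1$. Constants
and $\Sigma\mapsto\Sigma$ are tame, and so are sums, products, and transposes of
tame functions. The following standard fact is the only limit theorem we need.

\begin{lemma}\label{lem:lln}
Let $Z_1,Z_2,\ldots$ be i.i.d. in $\mathbb{R}^r$ with all moments finite, let
$S_N=C(\bZ_N)$ and $S=\Cov(Z_1)$, and let $f$ be tame. Then
$\overline{\bZ}_N\to E(Z_1)$ and $f(S_N)\to f(S)$ almost surely and in every $L^p$.
\end{lemma}

\begin{proof}
Almost sure convergence follows from the strong law of large numbers for $Z_i$ and
$Z_iZ_i^\T$ and the continuity of $f$. Since
$\|S_N\|\le\operatorname{tr}S_N\le\frac1N\sum_i\|Z_i\|^2$, the triangle inequality
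gives
\[
\|\overline{\bZ}_N\|_p\le\|Z_1\|_p,\qquad
\|f(S_N)\|_p\le c\,(1+\|Z_1\|_{2pq}^2)^q
\]
for all $N$ and $p$. An almost surely convergent sequence that is bounded in
$L^{2p}$ converges in $L^p$, by uniform integrability
\cite[Secs.~16 and~25]{Billingsley}.
\end{proof}

\section{Formulation of the EnKF}

The state lies in $\mathbb{R}^n$ and has the initial distribution
$N(u^{(0)},Q^{(0)})$. In step $k\ge1$, it is advanced by the model
$u\mapsto A^{(k)}u+b^{(k)}$ and conditioned on the given data $d^{(k)}$. The data
have observation matrix $H^{(k)}$ and an independent centered normal error with
positive definite covariance $R^{(k)}$. For symmetric positive semidefinite $Q$,
define the gain
\[
\cK^{(k)}(Q)=QH^{(k)\T}\bigl(H^{(k)}QH^{(k)\T}+R^{(k)}\bigr)^{-1}.
\]
The matrix being inverted is at least $R^{(k)}$, so
\begin{equation}\label{eq:gain}
\cK^{(k)}\text{ is continuous}\quad\text{and}\quad
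\|\cK^{(k)}(Q)\|\le\|H^{(k)}\|\,\|(R^{(k)})^{-1}\|\,\|Q\|.
\end{equation}
The filtering distribution at time $k$ is $N(u^{(k)},Q^{(k)})$, given by the KF
\cite{AndersonMoore}: with $K^{(k)}=\cK^{(k)}(Q^{(k),f})$,
\begin{align*}
u^{(k),f}&=A^{(k)}u^{(k-1)}+b^{(k)}, &
Q^{(k),f}&=A^{(k)}Q^{(k-1)}A^{(k)\T},\\
u^{(k)}&=u^{(k),f}+K^{(k)}(d^{(k)}-H^{(k)}u^{(k),f}), &
Q^{(k)}&=(I-K^{(k)}H^{(k)})Q^{(k),f}.
\end{align*}

The random inputs of the EnKF are the mutually independent vectors
$U_i^{(0)}\sim N(u^{(0)},Q^{(0)})$ and $D_i^{(k)}\sim N(d^{(k)},R^{(k)})$,
$i,k\ge1$. The ensemble $\bX_N^{(k)}=[X_{N1}^{(k)},\ldots,X_{NN}^{(k)}]$ starts from
$X_{Ni}^{(0)}=U_i^{(0)}$ and evolves by
\begin{equation}\label{eq:enkf}
\begin{aligned}
X_{Ni}^{(k),f}&=A^{(k)}X_{Ni}^{(k-1)}+b^{(k)},\\
X_{Ni}^{(k)}&=X_{Ni}^{(k),f}+\cK^{(k)}\bigl(C(\bX_N^{(k),f})\bigr)
\bigl(D_i^{(k)}-H^{(k)}X_{Ni}^{(k),f}\bigr).
\end{aligned}
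\end{equation}
The comparison ensemble $\bU_N^{(k)}=[U_1^{(k)},\ldots,U_N^{(k)}]$ uses the same
inputs and the exact gain,
\begin{equation}\label{eq:ref}
\begin{aligned}
U_i^{(k),f}&=A^{(k)}U_i^{(k-1)}+b^{(k)},\\
U_i^{(k)}&=U_i^{(k),f}+\cK^{(k)}\bigl(Q^{(k),f}\bigr)
\bigl(D_i^{(k)}-H^{(k)}U_i^{(k),f}\bigr).
\end{aligned}
\end{equation}
Its members, denoted by $U_{Ni}^{(k)}$ in \cite{MCB}, do not depend on $N$. Their
distribution is identified by the classical calculation behind \cite{Burgers},
which we include for completeness.

\begin{lemma}\label{lem:ref}
For each $k\ge0$, the vectors $U_1^{(k)},U_2^{(k)},\ldots$ are i.i.d. with
distribution $N(u^{(k)},Q^{(k)})$. For $k\ge1$, $\Cov(U_1^{(k),f})=Q^{(k),f}$.
\end{lemma}

\begin{proof}
Each $U_i^{(k)}$ is the same affine function of
$U_i^{(0)},D_i^{(1)},\ldots,D_i^{(k)}$, so these vectors are i.i.d. and normal. If
the mean and covariance are as stated at time $k-1$, then $U_1^{(k),f}$ has mean
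$u^{(k),f}$ and covariance $Q^{(k),f}$, and it is independent of $D_1^{(k)}$.
Omitting the index $k$, we find that $U_1=(I-KH)U_1^f+KD_1$ has mean $u$ and
covariance
\[
(I-KH)Q^f(I-KH)^\T+KRK^\T=(I-KH)Q^f=Q,
\]
because $(I-KH)Q^fH^\T=KR$ by the definition of $K$.
\end{proof}

\section{Convergence analysis}

Fix $k\ge0$ and stack the inputs of member $i$,
\[
Z_i=[1;U_i^{(0)};D_i^{(1)};\ldots;D_i^{(k)}].
\]
These vectors are i.i.d. and have all moments. Put $\bZ_N=[Z_1,\ldots,Z_N]$,
$S_N=C(\bZ_N)$, and $S=\Cov(Z_1)$.

\begin{lemma}\label{lem:rep}
There is a deterministic tame function $F$ such that, for all $N$,
\begin{equation}\label{eq:rep}
\bX_N^{(k)}=F(S_N)\,\bZ_N,\qquad \bU_N^{(k)}=F(S)\,\bZ_N .
\end{equation}
\end{lemma}

\begin{proof}
Let $e^\T,P_0,\ldots,P_k$ be the constant matrices that select the blocks of $Z_i$,
so that $e^\T Z_i=1$, $P_0Z_i=U_i^{(0)}$, and $P_jZ_i=D_i^{(j)}$ for $j\ge1$. Define
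functions of $\Sigma$ by $F_0=P_0$ and, for $j=1,\ldots,k$,
\begin{equation}\label{eq:F}
\begin{aligned}
G_j&=A^{(j)}F_{j-1}+b^{(j)}e^\T,\\
F_j&=G_j+\cK^{(j)}\bigl(G_j\Sigma G_j^\T\bigr)\bigl(P_j-H^{(j)}G_j\bigr).
\end{aligned}
\end{equation}
The matrix $G_j\Sigma G_j^\T$ is positive semidefinite, so by \eqref{eq:gain} each
$F_j$ is well defined and tame.

We have $\bX_N^{(0)}=\bU_N^{(0)}=P_0\bZ_N$. If $\bX_N^{(j-1)}=F_{j-1}(S_N)\bZ_N$,
then, by \eqref{eq:enkf} and \eqref{eq:cov},
\[
\bX_N^{(j),f}=G_j(S_N)\bZ_N,\qquad C(\bX_N^{(j),f})=G_j(S_N)\,S_N\,G_j(S_N)^\T,
\]
and the second line of \eqref{eq:enkf} becomes $\bX_N^{(j)}=F_j(S_N)\bZ_N$. If
$\bU_N^{(j-1)}=F_{j-1}(S)\bZ_N$, then, by \eqref{eq:ref}, Lemma~\ref{lem:ref}, and
\eqref{eq:cov},
\[
\bU_N^{(j),f}=G_j(S)\bZ_N,\qquad
Q^{(j),f}=\Cov(U_1^{(j),f})=G_j(S)\,S\,G_j(S)^\T,
\]
and the second line of \eqref{eq:ref} becomes $\bU_N^{(j)}=F_j(S)\bZ_N$. Take
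$F=F_k$.
\end{proof}

The main result of \cite{MCB}, Theorem~1 there, now follows, with almost sure
convergence added.

\begin{theorem}\label{thm:main}
For every $k\ge0$, the ensemble $[\bX_N^{(k)};\bU_N^{(k)}]$ is exchangeable, the
members of $\bU_N^{(k)}$ are i.i.d. with the filtering distribution, and, for each
$i$, $X_{Ni}^{(k)}\to U_i^{(k)}$ almost surely and in $L^p$ for all
$p\in[1,\infty)$.
\end{theorem}

\begin{proof}
The assertion about $\bU_N^{(k)}$ is Lemma~\ref{lem:ref}. Replacing $\bZ_N$ by
$\bZ_N\Pi$, for a permutation matrix $\Pi$, changes neither its distribution nor
$S_N$. By \eqref{eq:rep}, it turns $[\bX_N^{(k)};\bU_N^{(k)}]$ into
$[\bX_N^{(k)};\bU_N^{(k)}]\Pi$, which proves exchangeability. Finally,
\[
X_{Ni}^{(k)}-U_i^{(k)}=\bigl(F(S_N)-F(S)\bigr)Z_i .
\]
By Lemma~\ref{lem:lln}, this tends to zero almost surely, and the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:error}
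\|X_{Ni}^{(k)}-U_i^{(k)}\|_p\le\|F(S_N)-F(S)\|_{2p}\,\|Z_1\|_{2p}\to0 .
\end{equation}
This completes the proof.
\end{proof}

The ensemble statistics are handled by the same formula.

\begin{corollary}\label{cor:stat}
For every $k\ge0$, $\overline{\bX}_N^{(k)}\to u^{(k)}$ and
$C(\bX_N^{(k)})\to Q^{(k)}$ almost surely and in $L^p$ for all $p\in[1,\infty)$.
\end{corollary}

\begin{proof}
The function $g(\Sigma)=F(\Sigma)\Sigma F(\Sigma)^\T$ is tame. By \eqref{eq:rep},
\eqref{eq:cov}, and Lemma~\ref{lem:ref},
\begin{equation}\label{eq:stat}
\begin{aligned}
\overline{\bX}_N^{(k)}-u^{(k)}
&=\bigl(F(S_N)-F(S)\bigr)\overline{\bZ}_N
+F(S)\bigl(\overline{\bZ}_N-E(Z_1)\bigr),\\
C(\bX_N^{(k)})-Q^{(k)}&=g(S_N)-g(S).
\end{aligned}
\end{equation}
Apply Lemma~\ref{lem:lln}, together with the Cauchy--Schwarz inequality in the
first line.
\end{proof}

All results of \cite{MCB} on the convergence of the filter are now proved. The
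Monte Carlo rate, known from \cite{LeGland}, needs one more classical fact: if
$\xi_1,\xi_2,\ldots$ are i.i.d. centered real random variables in $L^p$, $p\ge2$,
then
\begin{equation}\label{eq:MZ}
\Bigl\|\frac1N\sum_{i=1}^N\xi_i\Bigr\|_p\le c_p\|\xi_1\|_p\,N^{-1/2},
\end{equation}
by the Marcinkiewicz--Zygmund inequality \cite[Sec.~10.3]{ChowTeicher}.

\begin{corollary}
For fixed $k$ and $p$, the $L^p$ errors in Theorem~\ref{thm:main} and
Corollary~\ref{cor:stat} are $O(N^{-1/2})$.
\end{corollary}

\begin{proof}
Applying \eqref{eq:MZ} to the entries of $Z_i-E(Z_1)$ and
$Z_iZ_i^\T-E(Z_1Z_1^\T)$ shows that $\overline{\bZ}_N-E(Z_1)$ and $S_N-S$ are
$O(N^{-1/2})$ in every $L^p$. Let $f$ be $F$ or $g$. The matrices inverted in
\eqref{eq:F} are nonsingular at $\Sigma=S$, so these formulas define $f$ as a smooth
function in a neighborhood of $S$. Using smoothness near $S$ and polynomial growth
elsewhere, we get constants $c$ and $q\ge1$ with
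\[
\|f(\Sigma)-f(S)\|\le c\,\bigl(\|\Sigma-S\|+\|\Sigma-S\|^q\bigr)
\]
for all positive semidefinite $\Sigma$. Hence $\|f(S_N)-f(S)\|_p=O(N^{-1/2})$ for
every $p$. Substitute this in \eqref{eq:error} and \eqref{eq:stat}.
\end{proof}

\end{document}
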